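\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Vanishing twists of non-constant elliptic curves]{Vanishing of Twisted L-functions of Non-constant Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David, Fearnley and Kisilevsky conjecture that an elliptic curve over $\Q$ has only finitely many twists of a given prime order $\ell\ge7$ whose L-function vanishes at the central point. Computations of Comeau-Lapointe, David, Lal\'in and Li suggested that non-constant elliptic curves over $\F_q(t)$ behave in the same way. We show that this fails for every $q$ prime to $6$ and every $\ell\ge 7$ not dividing $q$. There is a non-isotrivial curve, independent of $\ell$, for which at least $N^{1/2-\epsilon}$ characters of order $\ell$ and conductor of norm at most $N$ give a vanishing twist and a jump in the Mordell--Weil rank. For suitable $q$ and $\ell$ we also prove power lower bounds for the Legendre curve and for all quadratic twists of a supersingular curve.
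\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ and let $\ell$ be an odd prime. David, Fearnley and Kisilevsky \cite{DFK} conjectured that the number of Dirichlet characters $\chi$ of order $\ell$ and conductor at most $N$ with $L(E,\chi,1)=0$ is $N^{1/2+o(1)}$ for $\ell=3$, is $N^{o(1)}$ for $\ell=5$, and is bounded for $\ell\ge7$.

The conjecture is open. Mazur and Rubin \cite{MR2} arrived at similar predictions from the statistics of modular symbols. Fearnley, Kisilevsky and Kuwata \cite{FKK} proved that certain curves have infinitely many vanishing cubic twists.

We study the same question over $K=\F_q(t)$. Throughout, $q$ is a power of a prime $p\ge5$, and $\ell\ge5$ is a prime different from $p$. For $f\in\F_q[t]$ we write $|f|=q^{\deg f}$, and for a place $P$ we write $|P|$ for the size of its residue field.

A Dirichlet character of $\F_q[t]$ is \emph{even} if it is trivial on $\F_q^\times$. By class field theory, the primitive even characters $\chi$ of order $\ell$ are the nontrivial characters of the cyclic extensions $K_\chi/K$ of degree $\ell$ in which $\infty$ splits. The conductor $f_\chi$ is the product of the ramified primes. For an elliptic curve $E/K$ put
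\[
L(E,\chi,s)=\prod_{P\nmid f_\chi}L_P\bigl(\chi(P)|P|^{-s}\bigr)^{-1},
\]
where the product includes $P=\infty$, with $\chi(\infty)=1$. Here $L_P(X)=1-a_PX+|P|X^2$ at places of good reduction. At the other places $L_P(X)=1-a_PX$, with $a_P=1,-1,0$ for split multiplicative, non-split multiplicative and additive reduction.

\begin{Definition}
Let $X_\ell(N)$ be the set of primitive even characters of order $\ell$ with $|f_\chi|\le N$, and put
\begin{align*}
V_{E,\ell}(N)&=\{\chi\in X_\ell(N): L(E,\chi,1)=0\},\\
R_{E,\ell}(N)&=\{\chi\in X_\ell(N): \rank E(K_\chi)>\rank E(K)\}.
\end{align*}
\end{Definition}

\begin{Remark}
Over $\Q$ every character of odd order is even. Since we prove lower bounds, our results remain true if odd characters are also counted. We always have $R_{E,\ell}(N)\subseteq V_{E,\ell}(N)$; see Lemma \ref{RinV}.
\end{Remark}

The curve $E$ is \emph{constant} if it can be defined over $\F_q$, and \emph{isotrivial} if $j(E)\in\F_q$. Comeau-Lapointe, David, Lal\'in and Li \cite{CDLL} adapted the methods of Li \cite{Li} and Donepudi--Li \cite{DL} to show that a constant curve with one vanishing twist of order $\ell$ has infinitely many. For non-constant curves, their computations indicated that vanishing is as rare as it is predicted to be over $\Q$. In that case $|V_{E,\ell}(N)|$ would be bounded for $\ell\ge7$. Ulmer \cite{U07,U14} found vanishing twists of large order for non-isotrivial curves in the extensions $K(t^{1/d})$, but these supply only finitely many characters of each order.

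We show that the analogue of the conjecture of David, Fearnley and Kisilevsky is false for non-constant curves, and even for non-isotrivial ones. We write $E_0^D$ for the quadratic twist of $E_0$ by $D$.

\begin{Theorem}\label{Main}
Let $\epsilon>0$. In each of the following cases there is a constant $B=B(E,\ell,\epsilon)>0$ such that the stated bound holds for all large $N$.
\begin{enumerate}
\item For every $q$ there is a non-isotrivial curve
\[E:\ y^2+(ct^2+b)xy+ay=x^3,\qquad a,b,c\in\F_q,\]
not depending on $\ell$, such that $|R_{E,\ell}(N)|\ge B\,N^{1/2}/\log N$.
\item Suppose $q=Q^2$ and $\ell\mid Q+1$. If $E$ comes from a curve over $\F_Q(t)$ with multiplicative reduction at some place of odd degree, then $|V_{E,\ell}(N)|\ge B\,N^{1/2}$.
\item Suppose $q\equiv3\pmod 4$ and $q$ has even order $2k$ modulo $\ell$. Let $D\in\F_q[t]$ be any non-constant squarefree polynomial and let $E$ be $Dy^2=x^3-x$. Then $|R_{E,\ell}(N)|\ge B\,N^{1/(2k)-\epsilon}$.
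\item Suppose $q=Q^2$ and $\ell\mid Q+1$. Let $E_0/\F_q$ have trace of Frobenius $-2Q$, let $D$ be as in (3), and let $E=E_0^D$. Then $|R_{E,\ell}(N)|\ge B\,N^{2/3-\epsilon}$.
\end{enumerate}
In particular, in every case $L(E,\chi,1)=0$ for infinitely many characters $\chi$ of order $\ell$.
\end{Theorem}

\begin{Remark}
Parts (1) and (2) use the fact that $K$, unlike $\Q$, has subfields of index $2$. The fields $K_\chi$ in these parts are dihedral over such a subfield. That dihedral extensions can force ranks to grow is well known over number fields; see \cite{MR1}. Parts (3) and (4) need no such subfield, and for most $D$ the curve has no symmetry at all. Our results say nothing about the conjecture over $\Q$.
\end{Remark}

\textbf{Outline of paper.} Section 2 relates the vanishing of a twist to Frobenius eigenvalues, to rational points, and to maps to a fixed elliptic curve. Section 3 gives two ways of turning one point of infinite order into many characters for which the rank grows. Section 4 contains an application to infinite abelian extensions. Theorem \ref{Main} is proved in Section 5, and Section 6 gives examples.

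\section{Geometric Interpretation of a Vanishing Twist}

Fix a prime $r\ne p$ and identify $\overline{\Q}_r$ with $\mathbb C$. Let $W=H^1(E_{\overline K},\overline\Q_r)$. For a primitive even character $\chi$ of order $\ell$ put
\[
H_\chi=H^1\bigl(\PP^1_{\Fbar},\,j_*(W\otimes\chi)\bigr),
\]
where $j$ is the inclusion of the generic point. Let $\zeta$ be a primitive $\ell$th root of unity, and write $U=q^{-s}$.

\begin{Lemma}\label{degree}
We have $L(E,\chi,s)=\det(1-U\Fr_q\mid H_\chi)\in\Z[\zeta][U]$. The dimension of $H_\chi$ has the same parity as the number of points of $\PP^1(\Fbar)$ at which $E$ has multiplicative reduction and $\chi$ is unramified. If $L(E,\chi^i,1)=0$ for one $i$ prime to $\ell$, then this holds for all such $i$.
\end{Lemma}

\begin{proof}
Since $p\ge5$ and $\ell\ne p$, both $W$ and $\chi$ are tame. The eigenvalues of inertia on $W$ are $12$th roots of unity. As $\ell\ge5$, neither $W\otimes\chi$ nor its dual has inertia invariants at a place where $\chi$ ramifies. So our Euler product is the complete L-function of $W\otimes\chi$.

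The character $\chi$ ramifies somewhere, because $\infty$ does not split in a constant field extension. Hence $H^0$ and $H^2$ vanish, and the trace formula gives the first assertion. By the Grothendieck--Ogg--Shafarevich formula,
\[
\dim H_\chi=-4+\sum_{x\in\PP^1(\Fbar)}\bigl(2-\dim(W\otimes\chi)^{I_x}\bigr).
\]
A summand is $2$ if $\chi$ ramifies at $x$. Otherwise it is $0$, $1$ or $2$ according as the reduction is good, multiplicative or additive. This gives the parity.

Finally, the Euler product shows that the polynomials attached to the $\chi^i$ are conjugate under $\Gal(\Q(\zeta)/\Q)$, and $U=1/q$ is rational.
\end{proof}

\begin{Lemma}\label{RinV}
If $\rank E(K_\chi)>\rank E(K)$, then $L(E,\chi,1)=0$.
\end{Lemma}

\begin{proof}
The Weil restriction of $E$ from $K_\chi$ to $K$ is isogenous to $E\times A$, where $L(A,s)=\prod_{i=1}^{\ell-1}L(E,\chi^i,s)$. By hypothesis $A(K)$ has positive rank. For an abelian variety over a global function field, the rank is at most the order of vanishing at $s=1$ \cite{Schneider}. So one factor vanishes, and Lemma \ref{degree} applies.
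\end{proof}

The next proposition produces zeros without producing points. The linear algebra in its proof is due to Ulmer \cite{U07}.

\begin{Proposition}\label{forced}
Suppose $q=Q^2$, $\ell\mid Q+1$, and $E$ comes from $\F_Q(t)$. Let $f\in\F_Q[t]$ be monic and squarefree, of positive degree divisible by $\ell$. Let $\chi$ be a nontrivial character of $K(f^{1/\ell})/K$. Then $\chi$ is even and has conductor $f$. If $\dim H_\chi$ is odd, then $L(E,\chi,1)=0$.
\end{Proposition}

\begin{proof}
The field $\F_q$ contains the $\ell$th roots of unity, and $f$ is an $\ell$th power in $\F_q((1/t))$. So the first assertion follows from Kummer theory.

Since $Q\equiv-1\pmod\ell$, the field $K(f^{1/\ell})$ is dihedral over $\F_Q(t)$. The representation $\rho$ of the dihedral group induced from $\chi$ is orthogonal. Its restriction to $K$ is the sum of two isotropic lines $\chi$ and $\chi^{-1}$, which are exchanged by the reflections.

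The pairing on $W\otimes\rho$ is alternating. Poincar\'e duality therefore gives a nondegenerate symmetric form on
\[H=H^1\bigl(\PP^1_{\Fbar},j_*(W\otimes\rho)\bigr)=H_\chi\oplus H_{\chi^{-1}},\]
and $\varphi=Q^{-1}\Fr_Q$ preserves this form. The two summands are isotropic, and $\varphi$ exchanges them. In dual bases,
\[
\varphi=\begin{pmatrix}0&M\\ {}^tM^{-1}&0\end{pmatrix},\qquad\text{so}\qquad\det\varphi=(-1)^{\dim H_\chi}=-1.
\]
As $\varphi$ is orthogonal and $\dim H$ is even,
\[\det(1-\varphi)=\det(1-\varphi^{-1})=\det(\varphi)^{-1}\det(\varphi-1)=-\det(1-\varphi).\]
Thus $1$ is an eigenvalue of $\varphi$, and so of $\varphi^2=q^{-1}\Fr_q$. It occurs on $H_\chi$ or on $H_{\chi^{-1}}$, and Lemma \ref{degree} finishes the proof.
\end{proof}

For a twist of a constant curve, points come from maps to a fixed elliptic curve. These maps are controlled by the following theorem.

\begin{Theorem}[Tate \cite{Tate}]\label{TateThm}
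Let $A_1$ and $A_2$ be abelian varieties over $\F_q$. Then $\Hom_{\F_q}(A_1,A_2)\neq0$ if and only if they have a Frobenius eigenvalue in common.
\end{Theorem}

We apply it over a second rational function field $\F_q(z)$. Let $\eta$ be the quadratic character of $\F_q^\times$, with $\eta(0)=0$. The character of the extension $\F_q(\sqrt z)/\F_q(z)$ is given on monic polynomials by
\[\psi(g)=\eta\bigl((-1)^{\deg g}g(0)\bigr).\]
For a primitive even character $\chi_0$ of $\F_q[z]$ of order $\ell$, put
\[\mathcal L(\chi_0\psi,U)=\sum_{g\text{ monic}}\chi_0(g)\psi(g)U^{\deg g}.\]
Since $\chi_0\psi$ ramifies at $\infty$, this is a complete Artin L-function. It is a polynomial whose inverse roots have absolute value $\sqrt q$.

\begin{Lemma}\label{seed}
Let $E_0/\F_q$ be an elliptic curve, and let $M_0/\F_q(z)$ be the field of $\chi_0$. Suppose that a Frobenius eigenvalue of $E_0$ is an inverse root of $\mathcal L(\chi_0^i\psi,U)$ for some $i$ prime to $\ell$. Then $E_0^z(M_0)$ contains a point of infinite order whose trace to $\F_q(z)$ is torsion.
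\end{Lemma}

\begin{proof}
For a curve $C/\F_q$, the group $E_0(\F_q(C))$ consists of the maps $C\to E_0$, so its rank is that of $\Hom(J(C),E_0)$. Let $C_1$ and $C_2$ be the curves with function fields $M_0$ and $M_0(\sqrt z)$. They are geometrically irreducible, because they have rational points above $z=\infty$. Write $J(C_2)\sim J(C_1)\times A$. Then
\[
\rank E_0^z(M_0)=\rank E_0(M_0(\sqrt z))-\rank E_0(M_0)=\rank\Hom(A,E_0).
\]
The Frobenius eigenvalues of $A$ are the inverse roots of $\prod_{i=1}^{\ell-1}\mathcal L(\chi_0^i\psi,U)$. So this rank is positive by Theorem \ref{TateThm}. Since $\F_q(\sqrt z)$ has genus $0$, the group $E_0^z(\F_q(z))$ has rank $0$, and every trace is torsion.
\end{proof}

\section{From One Point to Many Characters}

\subsection{Twists of a constant curve}

Li \cite{Li} obtained many vanishing L-functions from a single one by pulling back along rational functions and counting with a squarefree sieve. The same technique is used in \cite{DL,CDLL}. In general, pulling back a non-constant elliptic curve changes the curve. We avoid this by using only the functions $z=Du^2/v^2$, all of which pull $E_0^z$ back to the same curve $E_0^D$.

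\begin{Proposition}\label{pullback}
Let $E_0/\F_q$ be an elliptic curve. Let $\chi_0$ be a primitive even character of $\F_q[z]$ of order $\ell$, with field $M_0$. Write its conductor as $z^em(z)$, where $e\in\{0,1\}$, $m(0)\ne0$ and $\deg m=d$. Suppose that $E_0^z(M_0)$ contains a point of infinite order whose trace to $\F_q(z)$ is torsion. Then for every non-constant squarefree $D\in\F_q[t]$, every $\epsilon>0$ and all large $N$,
\[
|R_{E_0^D,\ell}(N)|\gg N^{\frac{2}{2d+e}-\epsilon}.
\]
\end{Proposition}

We need the following sieve result.

\begin{Theorem}[Poonen \cite{Poonen}]\label{sieve}
Let $F\in\F_q[t][u,v]$ be squarefree as an element of $K[u,v]$. For each prime $P$, let $c_P$ be the number of zeros of $F$ in $(\F_q[t]/P^2)^2$. Among the pairs $(u,v)\in\F_q[t]^2$ with $\deg u\le n_1$ and $\deg v\le n_2$, the proportion for which $F(u,v)$ is squarefree tends to $\prod_P(1-c_P/|P|^4)$ as $n_1,n_2\to\infty$.
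\end{Theorem}

\begin{proof}[Proof of Proposition \ref{pullback}]
The conductor of $\chi_0$ is squarefree. It has degree at least $2$, since a nontrivial tame cover of $\PP^1_{\Fbar}$ has at least two branch points. In particular $d\ge1$. Put
\[F(u,v)=u^ev^{2d}\,m(Du^2/v^2).\]
This is a binary form of degree $2d+e$. It has no repeated factor over $K$, nor modulo any prime $P\nmid D$. Hence $c_P=O(|P|^2)$. Moreover
\[F(P,1)\equiv P^em(0)\not\equiv0\pmod{P^2},\]
so $c_P<|P|^4$ for every $P$. The product in Theorem \ref{sieve} is therefore positive.

Let $S_n$ be the set of pairs with $\deg u=n$, $\deg v\le n$ and $F(u,v)$ squarefree. Apply Theorem \ref{sieve} with $(n_1,n_2)=(n,n)$ and $(n-1,n)$, and subtract. This gives $|S_n|\gg q^{2n}$ for large $n$.

Let $(u,v)\in S_n$ with $n\ge1$. Then $v\ne0$ and $\gcd(u,v)=1$. Embed $\F_q(z)$ in $K$ by $z\mapsto Du^2/v^2$, and let $\chi$ be the restriction of $\chi_0$ to the Galois group of $K$. Since $\deg Du^2>\deg v^2$, the place $t=\infty$ lies over $z=\infty$. So $\chi$ is even.

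We now locate the ramification of $\chi$. Let $P\nmid D$ be a prime of $\F_q[t]$. If $P\mid v$, then $P$ lies over $z=\infty$ and does not divide $F(u,v)$. If $P\nmid v$, then $P$ lies over a prime factor of $z^em(z)$ exactly when $P\mid F(u,v)$. In that case the ramification index of $P$ over $\F_q(z)$ is $1$ or $2$, because $F(u,v)$ is squarefree. This index is prime to $\ell$, so $\chi$ ramifies at $P$. Therefore
\begin{equation}\label{cond}
f_\chi\mid D\,F(u,v)\qquad\text{and}\qquad F(u,v)\mid Df_\chi .
\end{equation}
We have $\deg F(u,v)=(2d+e)n+d\deg D$. So $\chi$ is ramified, hence has order $\ell$, and $|f_\chi|\ll q^{(2d+e)n}$.

Next we show that the rank grows. The base change of $E_0^z$ to $K$ is isomorphic to $E=E_0^D$. Also $K_\chi=KM_0$, and $\Gal(K_\chi/K)$ restricts isomorphically onto $\Gal(M_0/\F_q(z))$. So the given point is a point $Y\in E(K_\chi)$ of infinite order whose trace to $K$ is torsion. If a nonzero multiple $hY$ lay in $E(K)$, its trace $\ell hY$ would have infinite order. Hence $\rank E(K_\chi)>\rank E(K)$.

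It remains to bound the number of pairs giving one character. Let $\theta\ne\theta'$ be two roots of $z^em(z)$ in a fixed finite extension $\F'$ of $\F_q$. The polynomials $Du^2-\theta v^2$ and $Du^2-\theta'v^2$ divide $DF(u,v)^2$ in $\F'[t]$. By \eqref{cond} they divide $D^3f_\chi^2$. Together they determine $u^2$ and $v^2$. A nonzero polynomial of degree $O(n)$ has $O(q^{\epsilon n})$ divisors in $\F'[t]$, so each $\chi$ comes from $O(q^{2\epsilon n})$ pairs.

We have found $\gg q^{(2-2\epsilon)n}$ characters for which the rank grows, each with $|f_\chi|\le Cq^{(2d+e)n}$ for a constant $C$. Take the largest $n$ with $Cq^{(2d+e)n}\le N$.
\end{proof}

\subsection{Non-isotrivial curves}

For non-isotrivial curves the starting point is a Heegner point. Let $K_0=\F_q(t^2)$. The extension $K/K_0$ is quadratic and is ramified exactly at $t=0$ and $t=\infty$. We say that an elliptic curve $E/K_0$ satisfies the \emph{Heegner hypothesis} if it is semistable, has split multiplicative reduction at $\infty$, and all its other bad places split in $K$. We write $L(E/K,s)$ for the L-function of its base change to $K$.

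\begin{Proposition}\label{heegner}
Let $E/K_0$ satisfy the Heegner hypothesis. Suppose that $L(E/K,s)$ has a simple zero at $s=1$, and that $E(\Fbar(t))$ has no point of order $\ell$. Then $|R_{E,\ell}(N)|\gg N^{1/2}/\log N$ for large $N$.
\end{Proposition}

Let $\mathfrak c\in\F_q[t^2]$ be monic, squarefree, and prime to $t$ and to the bad primes. The ring class field $K[\mathfrak c]$ is an abelian extension of $K$, unramified outside $\mathfrak c$ and split at $\infty$. Since $\F_q[t]$ is a principal ideal domain with unit group $\F_q^\times$, we have $K[1]=K$ and
\[
\Gal(K[\mathfrak c]/K)\cong(\F_q[t]/\mathfrak c)^\times/(\F_q[t^2]/\mathfrak c)^\times.
\]
For a monic prime $P\in\F_q[t]$ put $\overline P(t)=(-1)^{\deg P}P(-t)$.

The curve $E$ is a quotient of a Drinfeld modular curve \cite{GR}. The images of Heegner points have the following properties. For (a) see Brown \cite[Chapter 4]{Brown}. Part (b) follows from the Gross--Zagier formula of R\"uck and Tipp \cite{RT}; see also \cite{Qiu}.

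\begin{Theorem}\label{GZ}
Let $E/K_0$ satisfy the Heegner hypothesis. There are points $y_{\mathfrak c}\in E(K[\mathfrak c])$, for $\mathfrak c$ as above, with the following properties.
\begin{enumerate}
\item[(a)] If $P\ne\overline P$ is a good prime not dividing $\mathfrak c$, then modulo torsion
\[\Tr_{K[\mathfrak cP\overline P]/K[\mathfrak c]}\,y_{\mathfrak cP\overline P}=(a_P-\sigma_P-\sigma_{\overline P})\,y_{\mathfrak c},\]
where $\sigma_P,\sigma_{\overline P}\in\Gal(K[\mathfrak c]/K)$ are the Frobenius elements.
\item[(b)] If $L(E/K,s)$ has a simple zero at $s=1$, then $y_1\in E(K)$ has infinite order.
\end{enumerate}
\end{Theorem}

These points have been used to obtain infinite rank over unions of ring class fields \cite{BI,CIK}. To find characters of one fixed order we reduce the trace relation modulo powers of $\ell$. Congruence arguments of this kind appear over $\Q$ in \cite{FKK,KL,KN}.

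Call a good finite prime $P$ of $K$ \emph{admissible} if
\[P\ne\overline P,\qquad |P|\equiv1\pmod\ell,\qquad a_P\not\equiv2\pmod\ell.\]

\begin{Lemma}\label{cheb}
If $E(\Fbar(t))$ has no point of order $\ell$, then for large $n$ there are $\gg q^n/n$ admissible primes of degree at most $n$.
\end{Lemma}

\begin{proof}
Let $G\subseteq\mathrm{SL}_2(\F_\ell)$ be the image of the Galois group of $\Fbar(t)$ acting on $E[\ell]$. If every element of $G$ had trace $2$, then $G$ would be an $\ell$-group and would fix a nonzero vector. So some $\gamma\in G$ has trace different from $2$.

Let $h$ be the degree over $\F_q$ of the constant field of $K(E[\ell])$. By the Chebotarev density theorem \cite[\S6.4]{FJ}, for large $n$ divisible by $h$ there are $\gg q^n/n$ primes of degree $n$ whose Frobenius is conjugate to $\gamma$. These satisfy $|P|\equiv\det\gamma=1$ and $a_P\equiv\Tr\gamma\not\equiv2\pmod\ell$. Only $O(q^{n/2})$ of them have $P=\overline P$.
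\end{proof}

\begin{proof}[Proof of Proposition \ref{heegner}]
Let $\mathcal P$ contain one prime from each pair $\{P,\overline P\}$ of admissible primes. For $P\in\mathcal P$, the group $\Gal(K[P\overline P]/K)$ is cyclic of order $|P|-1$. Choose a character $\chi_P$ of it of order $\ell$. It is even, and its conductor is a nontrivial divisor of $P\overline P$. So the $\chi_P$ form a basis of an $\F_\ell$-vector space $\mathcal X$ of characters. For a finite subgroup $H\subset\mathcal X$, let $K_H$ be the field it cuts out. Call $H$ \emph{stable} if $\rank E(K_H)=\rank E(K)$.

Let $\Lambda=E(K)/E(K)_{\mathrm{tors}}$. By Theorem \ref{GZ}(b) there is a largest integer $\nu$ with $y_1\in\ell^\nu\Lambda$. We claim that every stable $H$ has order at most $\ell^\nu$.

Suppose $H$ lies in the span of $\chi_{P_1},\dots,\chi_{P_n}$, and put $\mathfrak c=\prod_i P_i\overline{P}_i$. Then $K_H\subseteq K[\mathfrak c]$. Let $Y=\Tr_{K[\mathfrak c]/K_H}y_{\mathfrak c}$. The Frobenius elements in Theorem \ref{GZ}(a) do not change the trace to $K$. So
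\begin{equation}\label{trace}
\Tr_{K_H/K}Y=\prod_{i=1}^n(a_{P_i}-2)\cdot y_1\qquad\text{in }\Lambda .
\end{equation}
The group $\Gal(K_H/K)$ is an $\ell$-group and $E(K)[\ell]=0$, so $E(K_H)[\ell]=0$. Thus the order $h$ of $E(K_H)_{\mathrm{tors}}$ is prime to $\ell$. If $H$ is stable, then $\sigma Y-Y$ is torsion for all $\sigma\in\Gal(K_H/K)$. Hence $hY\in E(K)$, and
\[h\Tr_{K_H/K}Y=|H|\cdot hY\in|H|\,\Lambda .\]
Since $h\prod_i(a_{P_i}-2)$ is prime to $\ell$, equation \eqref{trace} gives $y_1\in|H|\,\Lambda$. This proves the claim.

Now fix a stable subgroup $H$ of maximal order, with $P_1,\dots,P_n$ and $\mathfrak c$ as above. Let $P\in\mathcal P$ be different from the $P_i$. The group $H'=\langle H,\chi_P\rangle$ is not stable, so some nontrivial $\chi\in H'$ occurs in $E(K_{H'})\otimes\mathbb C$. Then $\rank E(K_\chi)>\rank E(K)$, and $\chi\notin H$ because $H$ is stable.

It follows that $f_\chi$ divides $\mathfrak cP\overline P$ and is not prime to $P\overline P$. Different primes $P$ therefore give different characters, and $|f_\chi|\le|\mathfrak c|\,|P|^2$. By Lemma \ref{cheb} there are $\gg N^{1/2}/\log N$ choices of $P$ with $|\mathfrak c|\,|P|^2\le N$.
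\end{proof}

\section{A View Toward Infinite Abelian Extensions}

Mazur and Rubin \cite{MR2} conjecture that if $E$ is an elliptic curve over $\Q$, and $F$ is a real abelian field with only finitely many subfields of degree $2$, $3$ or $5$, then $E(F)$ is finitely generated.

Let $K^{(\ell)}$ be the compositum of the fields $K_\chi$ over all even characters of order $\ell$. It is abelian over $K$, and it is real in the sense that $\infty$ splits completely. In particular its constant field is $\F_q$. For $\ell\ge7$ it contains no extension of $K$ of degree $2$, $3$ or $5$.

\begin{Proposition}\label{infrank}
For every elliptic curve $E/K$ and every $N$,
\[\dim_\Q E(K^{(\ell)})\otimes\Q\ \ge\ |R_{E,\ell}(N)|.\]
\end{Proposition}

\begin{proof}
If $\chi\in R_{E,\ell}(N)$, then $E(K_\chi)\otimes\Q$ is a nontrivial rational representation of a cyclic group of order $\ell$. Every nontrivial character of that group occurs in its complexification. So $\chi$ occurs in $E(K^{(\ell)})\otimes\mathbb C$. Eigenvectors for distinct characters are linearly independent.
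\end{proof}

Together with Theorem \ref{Main}, this shows that the analogue of the conjecture of Mazur and Rubin also fails for non-constant curves.

\begin{Corollary}
For every $q$ there is a non-isotrivial elliptic curve over $K$ that has infinite rank over $K^{(\ell)}$ for every prime $\ell\ge5$ different from $p$. If $q\equiv3\pmod4$ and $q$ has even order modulo $\ell$, then $Dy^2=x^3-x$ has infinite rank over $K^{(\ell)}$ for every non-constant squarefree $D$.
\end{Corollary}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{Main}(1)]
For $a\in\F_q^\times$ consider the curve
\[\mathcal E:\ y^2+Txy+ay=x^3\]
over $\F_q(T)$. Its discriminant is $a^3(T^3-27a)$, so it has fibers of type $\mathrm I_1$ at the three roots of $T^3-27a$. At infinity it has the model $y^2+xy+aT^{-3}y=x^3$, with split multiplicative reduction of type $\mathrm I_9$. In particular $\mathcal E$ is non-isotrivial.

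We use the following standard facts; see \cite{U11} and \cite{CCH}. For a non-isotrivial curve over a rational function field, the L-function is a polynomial in $U$ whose degree is the degree of the conductor minus $4$. Its coefficient of $U$ is the sum of the $a_P$ over the places of degree one. If the curve is semistable, the sign of the functional equation is $(-1)^n$, where $n$ is the number of places of split multiplicative reduction.

The conductor of $\mathcal E$ has degree $4$, so its L-function is $1$. Writing $a_\tau$ for the local coefficient at $T=\tau$, we get
\begin{equation}\label{sumzero}
1+\sum_{\tau\in\F_q}a_\tau=0.
\end{equation}

Put $T=ct^2+b$ with $c\ne0$, so that $\F_q(T)=K_0$, and let $E$ be the resulting curve. Suppose $a,b,c$ are chosen so that every prime factor of $T^3-27a$ splits in $K$. Then the Heegner hypothesis holds. Over $K$ the conductor has degree $7$, so $L(E/K,s)$ has degree $3$ in $U$. The finite bad places come in conjugate pairs with the same reduction type, and the reduction at $\infty$ is split. So the sign is $-1$, and the order of vanishing at $s=1$ is $1$ or $3$.

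Let $S$ be the coefficient of $U$ in $L(E/K,s)$. If the order is $3$, then $L(E/K,s)=(1-qU)^3$ and $S=-3q$. We now choose $a,b,c$ so that the splitting condition holds and $S\ne-3q$.

\emph{Case $q\equiv2\pmod3$.} Take $a=1$, $b=0$, $c=3$. The prime factors $T-3$ and $T^2+3T+9$ of $T^3-27$ become $3(t-1)(t+1)$ and $9(t^2+t+1)(t^2-t+1)$, so they split.

The point $(0,0)$ has order $3$. Hence $a_P\equiv q+1\equiv0\pmod3$ at every good place of degree one. The bad places of degree one are $t=\pm1$ and $t=\infty$. At $t=\pm1$ the node is at $(-1,1)$, and its tangent cone $Y^2+3XY+3X^2$ has discriminant $-3$. This is not a square in $\F_q$, so $a_P=-1$ at both places. Thus $S\equiv1-2\not\equiv0\pmod 3$.

\emph{Case $q\equiv1\pmod3$.} Take $a$ to be a non-cube. Then $T^3-27a$ is irreducible; let $\theta\in\F_{q^3}$ be a root. For any $b\in\F_q$ put $c=27a-b^3$. This is the norm of $\theta-b$, so $(\theta-b)/c$ has norm $c^{-2}$ and is a nonzero square in $\F_{q^3}$. Hence $T^3-27a$ splits in $K$. By \eqref{sumzero}, the coefficient $S=S_b$ is
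\[
S_b=1+\sum_{\tau\in\F_q}\Bigl(1+\eta\bigl(\tfrac{\tau-b}{c}\bigr)\Bigr)a_\tau=\eta(c)\sum_{\tau\in\F_q}\eta(\tau-b)\,a_\tau .
\]
The sum $\sum_b\eta\bigl((\tau-b)(\tau'-b)\bigr)$ equals $q-1$ if $\tau=\tau'$ and $-1$ otherwise. With Hasse's bound this gives
\[
\sum_{b\in\F_q}S_b^2=q\sum_\tau a_\tau^2-\Bigl(\sum_\tau a_\tau\Bigr)^2\le4q^3 .
\]
So $|S_b|\le2q$ for some $b$, and we fix such a $b$.

In both cases $L(E/K,s)$ has a simple zero at $s=1$. The singular fibers of $E$ over $\Fbar(t)$ have types $\mathrm I_1$ and $\mathrm I_{18}$. Since $\ell\ge5$, a point of order $\ell$ would meet the identity component of every fiber. The group of such points is torsion-free \cite[\S8]{Shioda}. So $E(\Fbar(t))$ has no point of order $\ell$, and Proposition \ref{heegner} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
Regard $E$ as a curve over $\F_Q(t)$, and let $\delta$ be the sum of the degrees of its places of multiplicative reduction. If $\delta$ is odd, put $f_0=1$. If $\delta$ is even, then at least two such places have odd degree, and we let $f_0$ be the monic generator of a finite one.

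Let $f=f_0f_1$, where $f_1\in\F_Q[t]$ is monic, squarefree and prime to the bad primes, and where $n=\deg f$ is a large multiple of $\ell$. Let $\chi$ be as in Proposition \ref{forced}. By Lemma \ref{degree},
\[\dim H_\chi\equiv\delta-\deg f_0\equiv1\pmod2,\]
so $L(E,\chi,1)=0$. There are $\gg Q^n$ choices of $f_1$. They give characters with distinct conductors, each of norm $q^n=Q^{2n}$. Take the largest multiple $n$ of $\ell$ with $q^n\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(3)]
Since $q\equiv3\pmod4$, the curve $E_0:y^2=x^3-x$ has Frobenius eigenvalues $\pm\sqrt{-q}$. By hypothesis $q^k\equiv-1\pmod\ell$. We construct a character $\chi_0$ to which Lemma \ref{seed} applies.

Let $\theta$ be a square root of a generator of $\F_{q^k}^\times$. Then $\theta$ has degree $2k$ over $\F_q$, and $\theta^{q^k}=-\theta$. Let $m(z)$ be its minimal polynomial. Let $\omega$ be a character of $\F_{q^{2k}}^\times$ of order $\ell$, and put $\chi_0(g)=\omega(g(\theta))$. This is a primitive character modulo $m$. It is even because $\ell\nmid q-1$. The conductor of $\chi_0\psi$, including $\infty$, has degree $2k+2$. So
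\[\mathcal L(\chi_0\psi,U)=\sum_{n=0}^{2k}b_nU^n\]
has degree exactly $2k$.

For $g$ monic of degree $n$, put $g^*(z)=(-1)^ng(-z)$. Since $g(-\theta)=g(\theta)^{q^k}$, we have $\chi_0(g^*)=\overline{\chi_0(g)}$. Since $\eta(-1)=-1$, we have $\psi(g^*)=(-1)^n\psi(g)$. Hence $\overline{b_n}=(-1)^nb_n$. It follows that
\[
\Phi(X)=\mathcal L\bigl(\chi_0\psi,\,X/\sqrt{-q}\bigr)
\]
has real coefficients. Its roots lie on the unit circle and $\Phi(0)=1$. So its leading coefficient is some $w\in\{\pm1\}$, and $b_{2k}=w(-q)^k$.

We determine $w$ by reducing modulo $1-\zeta$. The character $\chi_0$ becomes the principal character modulo $m$, and the L-function of $\psi$ is $1$. Therefore
\[\mathcal L(\chi_0\psi,U)\equiv1-\psi(m)U^{2k}\pmod{1-\zeta}.\]
As $m(0)$ is the norm of $\theta$, the sign $\psi(m)$ is the quadratic character of $\theta$ in $\F_{q^{2k}}$. This is
\[\theta^{(q^{2k}-1)/2}=\bigl(\theta^{q^k-1}\bigr)^{(q^k+1)/2}=(-1)^{(q^k+1)/2}=(-1)^{k+1}.\]
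So $w(-q)^k\equiv(-1)^k\pmod\ell$. Since $q^k\equiv-1\pmod\ell$, we get $w=-1$.

Thus $\Phi(0)>0$, while $\Phi(X)<0$ for large real $X$. So $\Phi$ has a positive real root, which must be $X=1$. This says that $\sqrt{-q}$ is an inverse root of $\mathcal L(\chi_0\psi,U)$. Now apply Lemma \ref{seed}, and then Proposition \ref{pullback} with $d=2k$ and $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(4)]
Let $M_0=\F_q(z,w)$ with $w^\ell=(z-1)/z$. Since $\ell\mid q-1$, this is a cyclic extension of $\F_q(z)$ of degree $\ell$. It is split at $\infty$ and has conductor $z(z-1)$. Let $\chi_0$ be one of its nontrivial characters.

The field $M_0=\F_q(w)$ is rational. With $y=1/\sqrt z$, the field $M_0(\sqrt z)$ is the function field of the curve $y^2+w^\ell=1$, which has genus $(\ell-1)/2$. Since $2\ell\mid Q+1$, this curve is covered by the Hermitian curve $Y^{Q+1}+Z^{Q+1}=1$. The Hermitian curve has genus $Q(Q-1)/2$ and $Q^3+1$ points over $\F_q$, so all its Frobenius eigenvalues equal $-Q$. (Supersingular cyclic covers are used for the same purpose in \cite{DL}.)

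Hence $-Q$ is an inverse root of $\prod_{i=1}^{\ell-1}\mathcal L(\chi_0^i\psi,U)$. It is also the Frobenius eigenvalue of $E_0$. Now apply Lemma \ref{seed}, and then Proposition \ref{pullback} with $d=e=1$.
\end{proof}

\section{Examples and Remarks}

For $q\equiv2\pmod3$, the curve in Theorem \ref{Main}(1) is
\[y^2+3t^2xy+y=x^3.\]
Over $\F_5(t)$, its local coefficients at the places of degree one are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$t$ & $0$ & $\pm1$ & $\pm2$ & $\infty$\\
\hline
$a_P$ & $0$ & $-1$ & $3$ & $1$\\
\hline
\end{tabular}
\end{center}
Their sum is $5$, and the functional equation gives
\[L(E/K,s)=(1-5U)(1+5U)^2.\]
So the zero at $s=1$ is simple, in agreement with Section 5. For every prime $\ell\ge7$, this one curve gains rank in infinitely many cyclic extensions of $\F_5(t)$ of degree $\ell$.

The next table gives instances of the theorem with $\ell=7$, the first order for which the conjecture over $\Q$ predicts a bounded count. Here $D$ is any non-constant squarefree polynomial.
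\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Part & $q$ & $E$ & Lower bound for $|V_{E,7}(N)|$\\
\hline
(1) & $5$ & $y^2+3t^2xy+y=x^3$ & $B\,N^{1/2}/\log N$\\
(2) & $169$ & $y^2=x(x-1)(x-t)$ & $B\,N^{1/2}$\\
(3) & $19$ & $Dy^2=x^3-x$ & $B\,N^{1/6-\epsilon}$\\
(3) & $83$ & $Dy^2=x^3-x$ & $B\,N^{1/2-\epsilon}$\\
(4) & $169$ & $E_0^D$, with $|E_0(\F_q)|=196$ & $B\,N^{2/3-\epsilon}$\\
\hline
\end{tabular}
\end{center}
The exponent $2/3$ exceeds even the exponent predicted for cubic twists over $\Q$.

One might try to repair the function field conjecture by excluding curves that are isogenous to their conjugate under a nontrivial automorphism of $K$. This removes the curves in parts (1) and (2), but not those in part (3). Indeed, let $q=p$ and let $D$ have large even degree $n$. The bad places of $Dy^2=x^3-x$ are the primes dividing $D$, and such an automorphism must preserve them. The group of automorphisms of $K$ is the finite group $\mathrm{PGL}_2(\F_p)$, and each nontrivial element preserves only $O(p^{n/2})$ reduced divisors of degree $n$. So for almost all $D$ there is no such automorphism.

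We do not know whether $|V_{E,\ell}(N)|$ is bounded for $\ell\ge7$ when $E$ is non-isotrivial, is not isogenous to a base change from a proper subfield, and is not isogenous to any of its nontrivial conjugates. None of our constructions applies to such curves.

\end{document}
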